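\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\OO}{\mathcal O}
\newcommand{\Orb}{\mathbb O}
\newcommand{\Obar}{\overline{\mathbb O}}
\newcommand{\Otil}{\widetilde{\mathbb O}}
\newcommand{\Omin}{\overline{\mathbb O}_{\min}}
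\newcommand{\aff}{\mathrm{aff}}

\title{The Joseph Ideal and Differential Operators\\ in types $G_2$, $F_4$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Levasseur, Smith and Stafford realized the quotient of $U(\g)$ by the Joseph ideal as the ring of differential operators on an affine variety, except in types $G_2$, $F_4$ and $E_8$. We prove that no such realization exists in these three types. In types $F_4$ and $E_8$ the same holds for every infinite-dimensional quotient of $U(\g)$. The variety may have arbitrary singularities, and the isomorphism need not respect any filtration. We also show that a realization by twisted differential operators does exist.
\end{abstract}

\section{Introduction.}

Let $\g$ be a complex simple Lie algebra with enveloping algebra $U(\g)$ and simply connected group $G$. We identify $\g$ with $\g^*$. The associated variety of a primitive ideal of $U(\g)$ is the closure of one nilpotent orbit \cite{Jos85}. Outside type $A$, exactly one completely prime primitive ideal belongs to the minimal orbit closure $\Omin(\g)$. It is the \emph{Joseph ideal} $J$ \cite{Jos76}.

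All varieties in this paper are irreducible. We write $D(X)$ for the ring of global differential operators on a variety $X$, in the sense of Grothendieck, and $X^\aff=\Spec\Gamma(X,\OO_X)$.

A \emph{Dixmier algebra} is an algebra $A$ with a homomorphism $\varphi:U(\g)\to A$ such that $A$ is a finitely generated right $U(\g)$-module and the adjoint action of $\g$ is locally finite with finite multiplicities; see \cite{Vog90}. Suppose that $A$ is a domain. Then $A^\g=\C$, so $\ker\varphi$ is a prime ideal with a central character. Such an ideal is primitive, and we call its orbit the \emph{orbit of $A$}. For example,
\[
    e\mapsto\tfrac12t^2,\qquad h\mapsto t\partial_t+\tfrac12,\qquad f\mapsto-\tfrac12\partial_t^2
\]
makes $D(\mathbb A^1)$ a Dixmier algebra for $\mathfrak{sl}_2$. Here $\varphi$ is not surjective.

We study the following problem.
\begin{center}
{\setlength{\fboxsep}{8pt}
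\fbox{\begin{minipage}{0.86\textwidth}
\centering
When is $U(\g)/J$, or another quotient of $U(\g)$, isomorphic to $D(X)$ for an affine or quasi-affine variety $X$?
\end{minipage}}}
\end{center}

In 1988, Levasseur, Smith and Stafford \cite{LSS} proved that $U(\g)/J\cong D(X)$ in types $B$, $C$, $D$, $E_6$ and $E_7$, where $X$ is a singular affine cone. They obtained similar isomorphisms in type $A_n$ for $n\ge3$, and \cite{LSt} treats larger orbits in the classical types. The construction needs a parabolic subalgebra with abelian nilradical, and $G_2$, $F_4$, $E_8$ have none. This alone is not an obstruction. Levasseur and Smith \cite{LSm} showed that $U(G_2)$ maps onto the Joseph quotient of $U(\mathfrak{so}_7)$, which is the ring of differential operators on a four-dimensional quadric cone. As far as we know, the problem for $J$ has remained open in the three types.

The commutative counterpart was settled recently. Fu and Liu \cite{FuLiu} proved that $\Omin(\g)\cong(T^*X_{\mathrm{reg}})^\aff$ for the cones of \cite{LSS}. Jia \cite{JiaMin} proved that $\Omin(\g)$ has no such cotangent model in types $G_2$, $F_4$, $E_8$, and extended this to all nonzero orbit closures in those types \cite[Theorem~5.1]{JiaModels}. One cannot deduce the noncommutative statement by taking symbols, since an isomorphism $U(\g)/I\cong D(X)$ need not relate the filtrations of the two sides.

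Our main theorem says that the orbit found by Levasseur and Smith is the only exception.

\begin{theorem}\label{main}
    Let $\g$ be of type $G_2$, $F_4$ or $E_8$, and let $I\subset U(\g)$ be an ideal of infinite codimension. Suppose that $U(\g)/I\cong D(X)$ as $\C$-algebras, where $X$ is quasi-affine. Then $\g$ is of type $G_2$, and $I$ is a primitive ideal whose orbit has dimension $8$. In particular, $I$ is never the Joseph ideal.
\end{theorem}

We do not classify the pairs $(I,X)$ in the exceptional case. If surjectivity is dropped, exactly two more orbits appear.

\begin{theorem}\label{dixmier}
    Let $\g$ be of type $G_2$, $F_4$ or $E_8$. A nonzero nilpotent orbit $\Orb$ is the orbit of a Dixmier algebra $D(X)$, with $X$ quasi-affine, if and only if $(\g,\dim\Orb)$ is $(G_2,8)$, $(G_2,10)$ or $(F_4,22)$.
\end{theorem}

Both theorems rest on the next result, which holds in every type.

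\begin{theorem}\label{classical}
    Let $X$ be a quasi-affine variety of positive dimension, and let $X^\circ$ be the smooth locus of its normalization. Suppose that $D(X)$ is a Dixmier algebra with orbit $\Orb$. Then there are a connected finite \'etale cover $\Otil\to\Orb$ and a Poisson isomorphism
    \[
        (T^*X^\circ)^\aff\cong\Otil^\aff.
    \]
\end{theorem}

The absence of a twist matters. In Theorem~\ref{twisted} we realize $U(\g)/J$, in all three types, by twisted differential operators on an open subset of an affine space.

The obstruction in Section~\ref{fixed} is Jia's idea \cite{JiaMin}: move fiber dilation to the cone, linearize it at the vertex, and use the sign of its weights to bound its fixed locus by a count of roots. Theorem~\ref{classical} produces the dilation to which this idea applies. Its proof passes to centers in characteristic $p$. That method is due to Tsuchimoto \cite{Tsu} and to Belov-Kanel and Kontsevich \cite{BKK} for the Weyl algebra. Premet \cite{PreGK} and Tikaradze \cite{Tik} have used it for birational questions about enveloping algebras and differential operators.

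\section{Nilpotent covers and their symmetries.}\label{covers}

Let $\g$ be of type $G_2$, $F_4$ or $E_8$, and let $\Otil$ be a connected finite \'etale cover of a nonzero nilpotent orbit $\Orb$. Put $R=\C[\Otil]$ and $Y=\Spec R$. The variety $Y$ is normal and finite over $\Obar$. We need the following results of Brylinski and Kostant.

\begin{proposition}[\cite{BK}]\label{bk}
    There is a grading $R=\bigoplus_{j\ge0}R_j$ with $R_0=\C$, $R_1=0$ and $\g\subset R_2$, for which the Poisson bracket has degree $-2$. The Lie algebra $\tg=R_2$ is simple, and $Y$ is also the affinization of a cover of a nilpotent orbit $\Orb'\subset\tg$. If $\tg\ne\g$, then the pair is one of the following.
    \[
    \begin{array}{c|c|c|c}
    \g&\tg&\dim\Omin(\tg)&\text{degree}\\ \hline
    G_2&B_3&8&1\\
    G_2&D_4&10&6\\
    F_4&E_6&22&2
    \end{array}
    \]
    In each row, the projection $\Omin(\tg)\to\g^*$ is a finite map of the stated degree onto a nilpotent orbit closure.
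\end{proposition}

The \emph{vertex} of $Y$ is the point with ideal $\m=R_{\ge2}$. Dimensions and fundamental groups of orbits are taken from \cite{CM}.

The next number will bound the degree of the cover in Theorem~\ref{classical} when $\varphi$ is surjective. It is defined for every simple $\g$.

\begin{definition}
    Let $S$ be the Slodowy slice at $e\in\Orb$. Let $\nu(\Orb)$ be the codimension of the ideal of $\C[S]$ generated by all Poisson brackets and by the homogeneous $G$-invariant polynomials of positive degree.
\end{definition}

This ideal is homogeneous for the Kazhdan grading. It vanishes only at $e$, so $\nu(\Orb)$ is finite.

\begin{lemma}\label{nu}
    The orbit of dimension $10$ in $G_2$ has $\nu=4$. The orbit of dimension $22$ in $F_4$ has $\nu=1$.
\end{lemma}
\begin{proof}
    The first orbit is subregular. The invariants cut out in $S$ a Kleinian surface of type $D_4$ \cite{Slo}. Its Poisson bracket is nondegenerate away from $e$, so it is a scalar multiple of the Jacobian bracket. The brackets therefore generate the Jacobian ideal, which has codimension $4$.

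    For the second orbit, an $\mathfrak{sl}_2$-triple gives a grading $\g=\bigoplus_{|j|\le2}\g_j$. Here $\g_0=\mathfrak{so}_7\oplus\C$, the space $\g_1$ is the spin module, and $\g_2=[\g_1,\g_1]$ is the vector module. The centralizer of $e$ is
    \[
        \g_e=\mathfrak{so}_6\oplus\g_1\oplus\g_2.
    \]
    As an $\mathfrak{so}_6$-module, $\g_1$ is the sum of the two half-spin modules. Hence $\g_e=[\g_e,\g_e]$. The linear part at $e$ of the bracket on $S$ is the Lie bracket of $T_e^*S=\g_e$. Thus the brackets span $T_e^*S$, and they generate the ideal of $e$ by the graded Nakayama lemma.
\end{proof}

\section{A bound for fixed loci.}\label{fixed}

Keep the notation of Section~\ref{covers}. In this section we assume that $X$ is smooth and quasi-affine, and that there is a Poisson isomorphism $Y\cong(T^*X)^\aff$. Then $T^*X$ is open in $Y$, so $\dim\Orb=2\dim X$.

Let $\eta$ be the derivation of $R$ that generates fiber dilation. It is diagonalizable with eigenvalues in $\Z_{\ge0}$, and its kernel is $\Gamma(X,\OO_X)$. The eigenvectors with positive eigenvalue span an ideal. Its zero set is the fixed locus of dilation, which is thus the affine variety $X^\aff$.

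\begin{lemma}\label{linear}
    The derivation $\eta$ preserves every ideal $R_{\ge j}$. It acts on $R_{\ge2}/R_{\ge3}=\tg$ as $1-\ad H$ for some $H\in\tg$.
\end{lemma}
\begin{proof}
    Let $\epsilon$ be the derivation acting on $R_j$ by $j/2$, and let $\omega$ be the symplectic form on $\Otil$. Then $L_\eta\omega=L_\epsilon\omega=\omega$. Write $\eta-\epsilon=\sum_j\delta_j$, where $\delta_j$ has degree $j-2$. Each $\delta_j$ preserves $\omega$, so $\iota_{\delta_j}\omega$ is a closed one-form of degree $j$.

    For $j\ne0$, Cartan's formula for $L_\epsilon$ shows that this form has a primitive in $R_j$. Thus $\delta_j=\{H_j,\cdot\}$ with $H_j\in R_j$. In particular, $\delta_j=0$ for $j<0$ and for $j=1$. The Poisson derivation $\delta_0$ maps $\g$ to constants, so it kills $[\g,\g]=\g$. Since $R$ is a domain algebraic over $\C[\Obar]$, we get $\delta_0=0$. Therefore $\eta=\epsilon+\sum_{j\ge2}\{H_j,\cdot\}$, and we take $H=-H_2$.
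\end{proof}

In particular, the vertex lies in $X^\aff$. Let $\uu\subset\tg$ be the kernel of $1-\ad H$.

\begin{lemma}\label{bound}
    We have $\dim X\le\dim\uu$. The inequality is strict if $R$ is generated by $\tg$.
\end{lemma}
\begin{proof}
    Lift an eigenbasis of $1-\ad H$ to eigenvectors $y_1,\dots,y_n\in\m$ of $\eta$. The ideal $\tg R$ has finite codimension, so
    \[
        R_{\ge j}\subset(y_1,\dots,y_n)+R_{\ge j+1}\qquad\text{for all large }j.
    \]
    Hence the $y_i$ generate an ideal of finite codimension in the completed local ring, and the vertex is an isolated common zero. The $y_i$ with positive eigenvalue vanish on $X^\aff$. The remaining $\dim\uu$ functions thus have an isolated common zero on $X^\aff$. Krull's height theorem gives the inequality.

    For strictness we use Jia's argument for type $A_2$ \cite{JiaMin}. If $\tg$ generates $R$, then $\m/\m^2=\tg$, and the cotangent space of $X^\aff$ at the vertex is $\uu$. Suppose that $\dim X=\dim\uu$. Then the vertex lies in the smooth locus $X'$ of $X^\aff$. The complement of $X$ in $X^\aff$ has codimension at least two \cite[Theorem~4.2]{Gro}. So $T^*X'$ has the same regular functions as $T^*X$, and it is an open subset of $Y$ containing the vertex. But the vertex is singular, because $\dim\tg>\dim\Orb'=\dim Y$.
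\end{proof}

\begin{proposition}\label{three}
    The pair $(\g,\dim\Orb)$ is $(G_2,8)$, $(G_2,10)$ or $(F_4,22)$. The cover $\Otil\to\Orb$ has degree at least $6$ in the second case, and at least $2$ in the third.
\end{proposition}
\begin{proof}
    The operator $\ad H$ is diagonalizable, with integer eigenvalues at most $1$. It is nonzero by Lemma~\ref{bound}. Choose simple roots $\alpha_i$ of $\tg$ for which $H$ is dominant, and let $\sum m_i\alpha_i$ be the highest root. Then
    \[
        0<\sum_i m_i\,\alpha_i(H)\le1.
    \]
    So $H$ is a fundamental coweight with $m_i=1$, and $\dim\uu$ is the number of roots in which $\alpha_i$ has coefficient $1$. No $m_i$ equals $1$ in types $G_2$, $F_4$, $E_8$. Hence $\tg\ne\g$. By Proposition~\ref{bk}, $\tg$ is $B_3$, $D_4$ or $E_6$, and then $\dim\uu$ is $5$, $6$ or $16$, respectively.

    Let $\g=F_4$. Then $\dim\Orb'=\dim\Orb\le32$. The nonzero orbits of $E_6$ in this range have dimensions $22$ and $32$, and $F_4$ has no nilpotent orbit of dimension $32$. So $\Orb'$ is minimal, and the degree is at least $2$.

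    Let $\g=G_2$. Nonzero orbits of $B_3$ and $D_4$ have dimension at least $8$. The regular orbit of $G_2$ is simply connected and has normal closure, so it would give $\tg=\g$. Thus $\dim\Orb$ is $8$ or $10$. Suppose that it is $10$ and that $\tg=B_3$. Then $\Orb'$ has partition $(3,1^4)$ and fundamental group $\Z/2$. Its double cover has affinization $\Omin(D_4)$ \cite{BK}, which would give $\tg=D_4$. Its closure is normal \cite{KP}, so $Y=\overline{\Orb'}$. Lemma~\ref{bound} now gives $5<5$. Hence $\tg=D_4$, the orbit $\Orb'$ is minimal, and the degree is at least $6$.
\end{proof}

\section{Differential operators on quasi-affine varieties.}\label{operators}

From now on $\g$ is any simple Lie algebra, and $X$ is as in Theorem~\ref{classical}. Put
\[
    d=\dim X,\qquad A=D(X),\qquad B=D(X^\circ),\qquad I=\ker\bigl(\varphi:U(\g)\to A\bigr).
\]
Let $\widetilde\OO_X$ be the integral closure of $\OO_X$ in $\C(X)$. We regard all operators as differential operators on the field $\C(X)$. Then $A$ and $B$ consist of the operators preserving the sheaves $\OO_X$ and $\widetilde\OO_X$, respectively.

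Choose a nonzero $f\in\Gamma(X,\OO_X)$ such that $X_f$ is smooth, affine, and has \'etale coordinates $t_1,\dots,t_d$. After passing to a power of $f$, we have $f\widetilde\OO_X\subset\OO_X$. Choose nonzero functions $f_1=f,f_2,\dots,f_r$ on $X^\circ$ such that the sets $X_i=X^\circ_{f_i}$ are affine and cover $X^\circ$. Put $X_0=X_1\cap\dots\cap X_r$. Since sheaves of differential operators are quasi-coherent,
\begin{equation}\label{localize}
    D(X_1)=\bigcup_nf^{-n}A,\qquad D(X_i)=\bigcup_nf_i^{-n}B\quad(1\le i\le r).
\end{equation}
Also
\begin{equation}\label{upper}
    \dim\Orb=\GK U(\g)/I\le\GK D(X_1)=2d.
\end{equation}
Let $g$ be a general linear combination of the $f_i$. Then $f$ and $g$ have no common zero divisor on $X^\circ$.

\begin{definition}
    Let $Q$ be the space of differential operators on $\C(X)$ that map the sheaf $\OO_X$ into $\widetilde\OO_X$.
\end{definition}

If $X$ is normal, then $Q=A=B$. In general,
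\[
    1\in Q,\qquad BQA\subset Q,\qquad fQ\subset A,\qquad Qf\subset B.
\]

\begin{lemma}\label{gk}
    The right $U(\g)$-module $Q$ is finitely generated, and
    \[
        \GK Q/(fQ+gQ)\le2d-2.
    \]
\end{lemma}
\begin{proof}
    The module $Q$ is isomorphic to the submodule $fQ$ of $A$. So it is finitely generated, and $\GK Q\le2d$ by \eqref{upper}.

    Left multiplication by $f$ is an injective endomorphism of $Q$. Left multiplication by $g$ is an injective endomorphism of $Q/fQ$. Indeed, suppose that $gq\in fQ$, and let $s$ be a local section of $\OO_X$. Then $f$ divides $g\,q(s)$ in $\widetilde\OO_X$. By normality and the choice of $g$, it divides $q(s)$. Hence $f^{-1}q\in Q$.

    Multiplicities of finitely generated $U(\g)$-modules are additive in exact sequences. So the cokernel of an injective endomorphism is zero or has smaller Gelfand--Kirillov dimension. We apply this twice.
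\end{proof}

\section{Reduction modulo $p$.}

Choose a finitely generated subring $\Lambda\subset\C$ over which $X^\circ$ and the functions above are defined. We take the model of $X^\circ$ to be smooth with geometrically irreducible fibers. For $0\le i\le r$, let $D_i\subset D(X_0)$ be the $\Lambda$-algebra generated by the functions and vector fields on the model of $X_i$. Let $U$ be the enveloping algebra of the Chevalley form $\g_\Lambda$. After enlarging $\Lambda$, we may assume that it is smooth over $\Z$ and that the following conditions hold.

\begin{enumerate}
    \item[(a)] We have $\varphi(U)\subset D_1$. There is a finite set $E\subset A$ of weight vectors for the adjoint action with $f\in\Lambda\langle E\rangle$ and $D_1=\Lambda\langle E,f^{-1}\rangle$. If $\varphi$ is surjective, then $E\subset\varphi(U)$.
    \item[(b)] There is a finite set $F\subset B$, containing $g$ and the $f_i$, with $D_i=\Lambda\langle F,f_i^{-1}\rangle$ for $1\le i\le r$.
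    \item[(c)] The space $Q$ is spanned by a finitely generated right $U$-module $Q_\Lambda\subset D_0$ with $1\in Q_\Lambda$ and $FQ_\Lambda\subset Q_\Lambda$. Every fiber of $Q_\Lambda/(fQ_\Lambda+gQ_\Lambda)$ has Gelfand--Kirillov dimension at most $2d-2$.
    \item[(d)] We have $\varphi(U)f\subset D_i$ for all $i$.
    \item[(e)] The ideal $I$ has a $G$-stable form $I_\Lambda\subset U$. A weight $\lambda$ giving its central character and a point $e\in\Orb$ are defined over $\Lambda$. Every fiber of $U/I_\Lambda$ has central character $\lambda$. Its associated variety is the fiber of $\Obar$, and this is the closure of the orbit of $e$.
\end{enumerate}

Conditions (a) and (b) come from \eqref{localize} and involve finitely many identities. For (c) and (e), use Lemma~\ref{gk} and apply generic freeness to the associated graded modules. For (d), arrange that $\OO(X_{0,\Lambda})/\OO(X_{i,\Lambda})$ is flat over $\Lambda$. This is possible because that module is filtered by copies of $\OO(X_{i,\Lambda})/(f_1\cdots f_r)$. Then $D_0\cap D(X_i)=D_i$, and (d) follows from $Af\subset B$.

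Fix a homomorphism $\Lambda\to k=\mathbb F_p$. By inverting finitely many primes in $\Lambda$, we may assume that $p$ is large. Frobenius twists are trivial over $k$, and we omit them. We recall three facts from \cite[Sections~1--3]{BMR}.

\begin{itemize}
    \item The center $C_i$ of the domain $D_{i,k}=D_i\otimes_\Lambda k$ is $\OO(T^*X_{i,k})$. A function $a$ corresponds to $a^p$, and a vector field $v$ corresponds to $v^p-v^{[p]}$. The algebra $D_{i,k}$ is Azumaya of rank $p^{2d}$ over $C_i$.
    \item The map $\xi(x)=x^p-x^{[p]}$ identifies $k[\g^*]$ with a central subalgebra of $U_k$, the \emph{$p$-center}. The algebra $U_k$ is finite over it.
    \item A simple module whose Harish-Chandra central character is given by an $\mathbb F_p$-rational weight has nilpotent $p$-character.
\end{itemize}

We regard each $D_{i,k}$ as a subring of $D_{0,k}$. Let $Z_0\subset D_{1,k}$ be the image of the $p$-center.

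\begin{lemma}\label{central}
    We have $Z_0\subset C_i$ for all $i$. The resulting morphism $\mu_k:T^*X^\circ_k\to\g_k^*$ is Poisson, and its image lies in $\Obar_k$.
\end{lemma}
\begin{proof}
    For a root vector $x$, the operator $\ad(x^p)=(\ad x)^p$ kills $E$, since $p$ is large. For a coroot $x$, the operator $\ad(x^p-x)$ kills $E$, since weights are integral. By (a), $Z_0\subset C_1$. For $z\in Z_0$, condition (d) gives $z^nf^p\in C_i$ for all $n$. Since $C_i$ is noetherian and normal, $z\in C_i$.

    Lift $\Lambda\to k$ to $\Z/p^2$. For $a,b\in C_1$ with lifts $\tilde a,\tilde b$ in $D_1\otimes_\Lambda\Z/p^2$, we have
    \[
        [\tilde a,\tilde b]=-p\,\{a,b\},
    \]
    as in \cite{BKK}. Indeed, both sides divided by $p$ are biderivations. They agree on the \'etale coordinates $t_j^p,\partial_j^p$, because $[\partial_j^p,t_j^p]\equiv p!\equiv-p\pmod{p^2}$. The same formula, applied to invariant operators on $G$, gives the Lie--Poisson bracket on the $p$-center. Since $\varphi$ is defined modulo $p^2$, the map $\mu_k$ is Poisson.

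    The support of $U_k/I_k$ over the $p$-center is $G$-stable. It consists of nilpotent elements, because $\lambda$ is $\mathbb F_p$-rational. Hence it is a cone, so it equals the support of $\gr(U_k/I_k)$. By (e), this is $\Obar_k$.
\end{proof}

\begin{proposition}\label{modp}
    We have $\dim\Orb=2d$, and $\mu_k$ dominates $\Obar_k$. Let $Y_k$ be the normalization of $\Obar_k$ in the function field of $T^*X_k^\circ$. Then $T^*X_k^\circ\to Y_k$ is an open immersion whose complement has codimension at least two.
\end{proposition}
\begin{proof}
    Let $Z$ be the integral closure of $Z_0$ in $k(T^*X_k^\circ)$. Then $Z\subset C_i$ for all $i$. Let $Q_k$ be the image of $Q_\Lambda$ in $D_{0,k}$. It is a finite $Z_0$-module containing $1$. By (c), any central element of $k\langle F\rangle$ preserves $Q_k$, so it is integral over $Z_0$.

    This applies to $f_i^p$ and $g^p$. By (b), it also applies to $f_i^{pn}z$ for $z\in C_i$ and large $n$. Therefore
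    \[
        f_i^p\in Z,\qquad C_i=Z[f_i^{-p}]\qquad(1\le i\le r).
    \]
    It follows that $k(T^*X_k^\circ)$ is finite over the fraction field of $Z_0$. So $Z$ is finite over $Z_0$, and $\dim Z_0=2d$. By Lemma~\ref{central} and \eqref{upper}, $\Spec Z_0=\Obar_k$. Thus $Y_k=\Spec Z$, and $T^*X_k^\circ$ is the union of the open sets $\{f_i^p\ne0\}$ of $Y_k$. Its complement lies in $\{f^p=g^p=0\}$.

    Put $Z_1=Z_0[f^p,g^p]$. The $Z_1$-module $Q_k$ is finite and faithful. So the support of
    \[
        M=Q_k/(f^pQ_k+g^pQ_k)
    \]
    is the whole zero set of $f^p$ and $g^p$ in $\Spec Z_1$. Since $f$ and $g$ commute, the images of the subspaces $\sum_{a+b=n}f^ag^bQ_k$ form a finite filtration of $M$ by right $U_k$-modules. Each subquotient is a quotient of a finite sum of copies of $Q_k/(fQ_k+gQ_k)$. By (c), $\GK M\le2d-2$. This is also the dimension of the support of $M$, because $U_k$ and $Z_1$ are finite over the $p$-center. Since $Y_k\to\Spec Z_1$ is finite, the last assertion follows.
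\end{proof}

To return to characteristic zero, we need a bound on $\mu_k$ that does not depend on $p$.

\begin{lemma}\label{bounded}
    After enlarging $\Lambda$, there is a finite free $\Lambda$-module $L\subset\OO(T^*X_{1,\Lambda})$ such that $\mu_k^*(\g_k)\subset L\otimes_\Lambda k$ for every homomorphism $\Lambda\to k=\mathbb F_p$.
\end{lemma}
\begin{proof}
    Choose a smooth projective compactification $\overline X$ of $X_1$ with boundary divisor $\Delta$. We may assume that it is defined and smooth over $\Lambda$. Choose $N\ge1$ such that each $\partial_j$ has a pole of order at most $N-1$ along $\Delta$. Then $\partial_j$ raises the pole order of a function by at most $N$, on every fiber.

    Say that $\sum a_\beta\partial^\beta$ has \emph{size at most $n$} if
    \[
        a_\beta\in H^0\bigl(\overline X,\OO((n-N|\beta|)\Delta)\bigr)\qquad\text{for all }\beta.
    \]
    By the Leibniz rule, size is subadditive under products. Choose $n\ge0$ bounding the size of $\varphi(x)$ for $x$ in a Chevalley basis. Then $\varphi(\xi(x))$ has size at most $pn$. It is central, so it has the form $\sum c_\gamma^p\partial^{p\gamma}$. Dividing pole orders by $p$ gives
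    \[
        c_\gamma\in H^0\bigl(\overline X_k,\OO((n-N|\gamma|)\Delta)\bigr).
    \]
    We have $\mu_k^*(x)=\sum c_\gamma\zeta^\gamma$, where $\zeta_j$ is the symbol of $\partial_j$. So we may take
    \[
        L=\bigoplus_{N|\gamma|\le n}H^0\bigl(\overline X_\Lambda,\OO((n-N|\gamma|)\Delta)\bigr)\,\zeta^\gamma.
    \]
    After localizing $\Lambda$, these finitely many summands are free and commute with base change.
\end{proof}

\section{The moment map $\mu$.}

\begin{proof}[Proof of Theorem~\ref{classical}]
    Let $P$ be the affine space over $\Lambda$ that parametrizes linear maps $\g_\Lambda\to L$. By Lemma~\ref{bounded}, each homomorphism $\Lambda\to\mathbb F_p$ gives a point $\mu_k^*\in P(\mathbb F_p)$. Let $\Sigma$ be the set of these points.

    Every finitely generated domain of characteristic zero maps to $\mathbb F_p$ for infinitely many $p$, by Chebotarev's theorem. Applying this to the rings $\Lambda[a^{-1}]$, we see that $\Sigma$ has dense image in $\Spec\Lambda$. So some irreducible component $P'$ of $\overline\Sigma$ dominates $\Spec\Lambda$. The set $\Sigma\cap P'$ is dense in $P'$. The function field $K$ of $P'$ is finitely generated over the fraction field of $\Lambda$, so the inclusion $\Lambda\subset\C$ extends to an embedding $K\subset\C$.

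    A point of $P$ defines a morphism $T^*X_1\to\g^*$ over its residue field. Consider the condition that this extends to a quasi-finite Poisson morphism $T^*X^\circ\to\Obar$. The condition is constructible, and it holds on $\Sigma$ by Lemma~\ref{central} and Proposition~\ref{modp}. Hence it holds at the generic point of $P'$. We obtain
    \[
        \mu:T^*X_K^\circ\longrightarrow\Obar_K.
    \]
    Both varieties have dimension $2d$. Let $Y$ be the normalization of $\Obar_K$ in $K(T^*X_K^\circ)$. By Zariski's main theorem, $T^*X_K^\circ$ is open in $Y$.

    Spread out $Y$ over a nonempty open subset of $P'$. After shrinking this subset, every fiber is normal, is finite over the fiber of $\Obar$, and contains the fiber of $T^*X^\circ$ as a dense open subset. We may also assume that the dimension of the complement is constant. At a point of $\Sigma$, the fiber must then be the variety $Y_k$ of Proposition~\ref{modp}. Therefore $Y\setminus T^*X_K^\circ$ has codimension at least two.

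    Extend scalars to $\C$. Since $Y$ is normal and affine, $Y=(T^*X^\circ)^\aff$. Let $\Otil$ be the preimage of $\Orb$ in $Y$. A Poisson map between smooth symplectic varieties of the same dimension is \'etale. Thus the finite map $\Otil\to\Orb$ is \'etale in codimension one, and hence everywhere by purity of the branch locus. Nilpotent orbits have even dimension, so $Y\setminus\Otil$ has codimension at least two. Hence $Y=\Otil^\aff$. The two brackets on $Y$ agree because $\mu$ is Poisson and generically \'etale.
\end{proof}

\begin{proposition}\label{degree}
    If $\varphi$ is surjective, the cover in Theorem~\ref{classical} can be chosen of degree at most $\nu(\Orb)$.
\end{proposition}
\begin{proof}
    Let $W$ be the finite $W$-algebra of $e$. It is filtered, with $\gr W=\C[S]$ as Poisson algebras \cite{GG}. The center of $U(\g)$ maps to $W$, and on symbols this map is restriction to $S$. Let $\overline W$ be the largest commutative quotient of $W$ with central character $\lambda$. The symbols of its defining ideal include all Poisson brackets and all homogeneous invariants of positive degree. Hence $\dim\overline W\le\nu(\Orb)$.

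    We use the following result of Premet \cite[Section~2]{PreW}. The algebra $W$ has a form $W_\Lambda$ such that, for large $p$, taking Whittaker vectors is a fully faithful functor from $\g_{\bar k}$-modules with $p$-character $e$ to modules over $W_\Lambda\otimes\bar k$. This functor divides dimensions by $p^{\dim\Orb/2}=p^d$. Choose $\Lambda$ from the start so that this holds, and so that all fibers of $\overline W_\Lambda$ have dimension at most $\nu(\Orb)$. Then there are at most $\nu(\Orb)$ isomorphism classes of $\g_{\bar k}$-modules with dimension $p^d$, central character $\lambda$ and $p$-character $e$. By conjugation, the same holds for every $p$-character in the orbit of $e$.

    Let $m$ be the degree of the cover constructed above. The restriction of $\mu$ to $T^*X_1$ is finite \'etale of degree $m$ over a dense open subset of $\Orb$. So the same is true of $\mu_k$ for some point of $\Sigma\cap P'$. Let $y_1,\dots,y_m\in T^*X_1(\bar k)$ be a general fiber. Since $D_{1,k}$ is Azumaya, these points give modules $M_j$ of dimension $p^d$ and a surjection
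    \[
        D_{1,\bar k}\longrightarrow\End(M_1)\times\dots\times\End(M_m).
    \]
    By (a), the image of $U_{\bar k}$ contains the images of $E$ and $f$. It then contains the image of $f^{-1}$, since the target is finite-dimensional. Thus $U_{\bar k}$ also surjects, and the $M_j$ are pairwise non-isomorphic $\g_{\bar k}$-modules. They have central character $\lambda$ and a common $p$-character in the orbit of $e$. Hence $m\le\nu(\Orb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dixmier}]
    The condition is necessary by Theorem~\ref{classical} and Proposition~\ref{three}, applied to $X^\circ$. Conversely, take a pair $\g\subset\tg$ from the table in Proposition~\ref{bk}. By \cite{LSS}, the Joseph quotient $A$ of $U(\tg)$ is $D(X)$ for an affine variety $X$. The module $\gr A$ is supported on $\Omin(\tg)$. So it is finite over $\C[\g^*]$, and its support there is the closure of the required orbit. Such a module has finite $G$-multiplicities. Thus $A$ is a Dixmier algebra for $\g$ with that orbit.
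\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
    The ring $D(X)$ is a domain with center $\C$. So $I$ has a central character, and $D(X)$ is a Dixmier algebra with $\varphi$ surjective. We have $\dim X>0$ because $I$ has infinite codimension. By Proposition~\ref{degree}, $(T^*X^\circ)^\aff$ is the affinization of a cover of $\Orb$ of degree $m\le\nu(\Orb)$.

    Proposition~\ref{three} leaves three cases. By Lemma~\ref{nu}, the case $(G_2,10)$ gives $6\le m\le4$, and the case $(F_4,22)$ gives $2\le m\le1$. Only $(G_2,8)$ remains. The minimal orbit of $G_2$ has dimension $6$, so $I\ne J$.
\end{proof}

The list of types in \cite{LSS} is therefore complete.

\begin{corollary}
    Let $\g$ be simple. Some primitive quotient of $U(\g)$ belonging to the minimal orbit is isomorphic to $D(X)$, with $X$ quasi-affine, if and only if $\g$ is not of type $A_1$, $A_2$, $G_2$, $F_4$ or $E_8$.
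\end{corollary}
\begin{proof}
    By \cite{LSS} and Theorem~\ref{main}, only $A_1$ and $A_2$ need an argument. In type $A_1$ we have $\nu=1$, and in type $A_2$ the minimal orbit is simply connected. So the cover in Proposition~\ref{degree} is trivial. Since $\Omin(\g)$ is normal, we would get $\Omin(\g)\cong(T^*X^\circ)^\aff$. Jia \cite{JiaMin} proved that this is impossible in both types.
\end{proof}

By a \emph{sheaf of twisted differential operators} on a smooth variety $X$ we mean here a sheaf of algebras containing $\OO_X$ that is Zariski-locally isomorphic, over $\OO_X$, to the sheaf of differential operators. Each chart in the next proof is Joseph's minimal realization \cite{Jos76}. Two such charts are related by a simple reflection, as in the model of Kazhdan and Savin \cite{KS}.

\begin{theorem}\label{twisted}
    Let $\g$ be of type $G_2$, $F_4$ or $E_8$, and let $d$ be $3$, $8$ or $29$, respectively. Then $U(\g)/J$ is the algebra of global sections of a sheaf of twisted differential operators on $(\mathbb A^2\setminus\{0\})\times\mathbb A^{d-2}$.
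\end{theorem}
\begin{proof}
    Put $A=U(\g)/J$. Then $\gr A$ is the normal domain $\C[\Omin]$ \cite{BJ}. Let $\theta$ be the highest root, and grade $\g$ by its coroot $h$. Then $\dim\g_1=2d-2$. The simple root $\alpha$ not orthogonal to $\theta$ is long. Put
    \[
        \theta'=s_\alpha\theta=\theta-\alpha,\qquad u=e_\theta,\qquad v=e_{\theta'}.
    \]
    Let $\mathfrak a$ be spanned by the root vectors $e_\beta$ with $\langle\beta,\theta^\vee\rangle\ge1$ and $\langle\beta,\theta'^\vee\rangle\ge1$. It contains $u$ and $v$, and it is stable under $s_\alpha$. It is abelian, since no root has both pairings at least $2$.

    The roots of $\g_1$ form pairs $\{\beta,\theta-\beta\}$, whose pairings with $\theta'^\vee$ add up to $1$. So exactly one root in each pair belongs to $\mathfrak a$. Hence $\mathfrak a$ has a basis $u,q_1,\dots,q_{d-1}$, and there are root vectors $p_i\in\g_1$ with $[p_i,q_j]=\delta_{ij}u$ and $[p_i,p_j]=0$. Since $\mathfrak a$ acts locally nilpotently by commutators, $A$ localizes to a quasi-coherent sheaf of algebras $\mathcal A$ on $\mathfrak a^*$. Let $X\subset\mathfrak a^*$ be the complement of $\{u=v=0\}$.

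    In $A[u^{-1}]$, the elements
    \[
        \partial_{q_i}=u^{-1}p_i,\qquad
        \partial_u=\tfrac12u^{-1}\Bigl(h-\sum_iq_i\partial_{q_i}\Bigr)
    \]
    satisfy the Weyl relations with $q_i$ and $u$. They define a homomorphism $D(X_u)\to A[u^{-1}]$. It is injective because $D(X_u)$ is simple.

    To see that it is surjective, note that $\Omin\cap\{u\ne0\}$ is the cone over the big cell. Its points are $t\exp(\ad(y+su))e_{-\theta}$ with $t\in\C^\times$, $y\in\g_1$ and $s\in\C$. The functions $u^{\pm1},p_i,q_i,h$ recover $t$, $y$ and $s$ in turn, so they generate $(\gr A)[u^{-1}]$. Let $a\in A$ be nonzero, of filtration degree $n$ and $h$-weight $w$. Then $2n-w\ge0$. For some $N$, we can cancel the symbol of $u^Na$ by an element of $D(X_u)$ of the same weight. This lowers $2n-w$, so $a\in D(X_u)$ by induction. Applying $s_\alpha$ gives $A[v^{-1}]\cong D(X_v)$. Thus $\mathcal A|_X$ is a sheaf of twisted differential operators.

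    The stabilizer of the line $\C e_\theta$ is a maximal parabolic subgroup. So $\Omin\cap\{u=0\}$ is the cone over a single Schubert divisor. It contains $e_{-\theta'}$, where $v\ne0$. Hence $u^N,v^N$ is a regular sequence in $\gr A$ for every $N$. If $v^Na=u^Nb$ in $A$, induction on the filtration degree now gives $a\in u^NA$. Therefore
    \[
        \Gamma(X,\mathcal A)=A[u^{-1}]\cap A[v^{-1}]=A.\qedhere
    \]
\end{proof}

\end{document}
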